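\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\fdr}{\textsc{fdr}}

\title{Finite-sample false discovery rate control for cross-linked peptides and other union nulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In cross-linking mass spectrometry an identification consists of two peptides and is false if either is wrong. Its false discovery rate is routinely estimated by $(\mathrm{TD}-\mathrm{DD})/\mathrm{TT}$, computed from target and decoy counts. For single peptides, adding one to the decoy count gives finite-sample error control. No corresponding result appears to be known for this signed estimate, and the valid methods that omit the subtraction can operate at half the nominal level. This paper gives a tuning-free procedure that uses the signed estimate and controls the false discovery rate at every sample size. It retains every discovery of the joint mirror procedure with the same ranking, and under a drift condition it loses only a bounded number of discoveries relative to the uncorrected rule. The paper also shows that the customary threshold cannot be repaired by adding any constant. A correction of square-root order is sufficient and, in the worst case, necessary. The proposed procedure applies more generally to union null hypotheses, as in mediation and replicability analysis.
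\end{abstract}

\section{\label{sec:intro}Introduction}
Decoys are the main tool for error control in proteomics. Each spectrum is searched against a database of real peptides, called targets, and artificial peptides, called decoys. An incorrect match is as likely to be a decoy as a target, so the number of high-scoring decoys estimates the number of high-scoring false targets \citep{elias}. The theory of this method is well understood. If one is added to the decoy count, then the longest list whose estimated error is at most $\alpha$ has false discovery rate at most $\alpha$ \citep{barber,he,levitsky}.

Cross-linking experiments, which are used to map protein structures and interactions, produce matches that consist of two peptides. To be precise, suppose that $n$ matches are ranked by decreasing score. Let $s_{id}=+1$ if peptide $d$ of match $i$ is a target and $s_{id}=-1$ if it is a decoy, for $d=1,2$. Among the first $k$ matches, let $R_k$, $M_k$ and $D_k$ count those with two targets (TT), one target and one decoy (TD), and two decoys (DD). Let $V_k$ count the TT matches in which at least one peptide is wrong. A procedure that reports the TT matches up to a data-dependent rank $\tau$ has false discovery rate \citep{bh}
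\[
\fdr(\tau)=E\left(\frac{V_\tau}{R_\tau\vee1}\right).
\]
The standard estimate of $V_k$ is the inclusion--exclusion count $M_k-D_k$ \citep{walzthoeni,yang,fischer}, and the standard threshold is
\begin{equation}
\label{eq:standard}
\bar\tau=\max\{0\le k\le n: M_k-D_k\le\alpha R_k\}.
\end{equation}
This paper studies how to turn this estimate into a procedure with $\fdr\le\alpha$ in finite samples.

The same structure arises whenever a discovery requires several null hypotheses to be false at once, and two methods with finite-sample guarantees are closely related. The joint mirror procedure of \citet{deng} estimates the false discovery proportion by $(M_k+1)/R_k$. It counts a false discovery twice when both components are null, so it can operate at level $\alpha/2$. The simultaneous knockoff filter of \citet{dai}, applied to the products $s_{i1}s_{i2}$, uses $(M_k+1)/(R_k+D_k)$. It treats DD matches as discoveries, and so spends part of its error budget on matches that are known to be false. Sharper estimates are available for union nulls, such as the mixture estimate of \citet{hdmt} and the inclusion--exclusion estimate of \citet{liu}, but their guarantees are asymptotic.

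The obstacle is the negative term. The usual martingale proof needs the decoy count to be a nonnegative copy of the false discovery count, and $M_k-D_k$ is not one. Its variance relative to its mean also changes along the list, because it depends on how many of the false matches have one correct peptide. Neither a valid correction to \eqref{eq:standard} nor a proof that a constant correction is impossible appears to have been given.

This paper answers both questions. Section \ref{sec:proposed} gives a procedure that uses the estimate $(M_k-D_k+1)/R_k$, controls the false discovery rate exactly, and uniformly improves the joint mirror procedure for a given ranking. Section \ref{sec:alt} shows that the threshold \eqref{eq:standard} itself needs a correction of square-root order. Section \ref{sec:examples} works through two examples and Section \ref{sec:disc} discusses limitations. Proofs are in the Appendix.

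\section{\label{sec:proposed}Proposed procedure}
\subsection{\label{sec:two}Two peptides}
Fix $\alpha\in(0,1)$. Probabilities are conditional on the scores, the ranking and the set of false matches, unless stated otherwise.

\begin{assumption}
\label{a:labels}
All labels of a correct match equal $+1$. Each false match $i$ has a designated coordinate $d(i)$. The labels $s_{i\,d(i)}$ of the false matches are independent, each equals $+1$ with probability $1/2$, and they are jointly independent of all remaining labels.
\end{assumption}

The remaining labels may have any joint distribution. Assumption \ref{a:labels} includes the model behind the standard estimate, in which every incorrect peptide is independently a target or a decoy with equal probability. In that model a \emph{half-correct} match is TT or TD, each with probability $1/2$. A \emph{fully incorrect} match is TT, TD or DD with probabilities $1/4$, $1/2$ and $1/4$.

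Under Assumption \ref{a:labels},
\begin{equation}
\label{eq:W}
W_k=V_k-(M_k-D_k)=\sum_{i\le k,\ i\text{ false}}s_{i1}s_{i2}
\end{equation}
is a sum of independent fair signs. Thus $M_k-D_k$ is unbiased at each fixed rank. The task is to choose a rank without selecting favorable values of this noise.

The proposed procedure has two stages:
\begin{equation}
\label{eq:proposed}
\begin{aligned}
\hat\sigma&=\max\{k: M_k+1\le\alpha R_k\},\\
\hat\tau&=\min\{k\ge\hat\sigma: M_k-D_k+1>\alpha R_k\},
\end{aligned}
\end{equation}
where $\max\emptyset=0$ and $\min\emptyset=n$. It reports the TT matches among the first $\hat\tau$. The first stage ignores the DD matches and finds the last rank at which the conservative estimate is acceptable. The second stage credits all DD matches, including those above $\hat\sigma$, and extends the list until the first rank at which the signed estimate is unacceptable. The procedure has no tuning parameter and takes linear time after sorting.

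\subsection{\label{sec:theory}Theoretical properties}
\begin{theorem}
\label{thm:fdr}
Under Assumption \ref{a:labels}, procedure \eqref{eq:proposed} satisfies $\fdr(\hat\tau)\le\alpha$ for every $n$. Moreover, $\hat\sigma\le\hat\tau\le\bar\tau$ in every sample.
\end{theorem}

The threshold $\hat\sigma$ is that of the joint mirror procedure with the same ranking, so none of its discoveries is lost. The proof recomputes the threshold after changing one label. Leave-one-out thresholds of this kind were used by \citet{bcs} for knockoffs and by \citet{zhao} for union nulls. The additional step here is to apply the device to both TT and DD matches, and to bound the two resulting sums at one common rank, where they combine into $M_k-D_k$.

The second stage removes the conservativeness of the first. If $0<\hat\tau<n$, then $\alpha R_{\hat\tau}-1<M_{\hat\tau}-D_{\hat\tau}\le\alpha R_{\hat\tau}$, and \eqref{eq:W} gives
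\[
|V_{\hat\tau}-\alpha R_{\hat\tau}|\le1+\max_k|W_k|=O_P(n^{1/2}).
\]
The false discovery proportion therefore tends to $\alpha$ whenever the list is not exhausted and the number of discoveries is of larger order than $n^{1/2}$.

The next result compares the procedure with the uncorrected rule. Write $Y_k=\alpha R_k-M_k+D_k$. In this result the status of each match may be random.

\begin{theorem}
\label{thm:loss}
Suppose that the label vectors of different matches are independent, and that for some $\delta\in(0,1]$ and $1\le k_1\le k_2\le n$,
\[
E(\alpha R_{k_1}-M_{k_1})\ge\delta k_1,\qquad
EY_k\ge\delta k\quad(k_1\le k\le k_2),\qquad
E(Y_k-Y_{k-1})\le-\delta\quad(k>k_2).
\]
Then for every integer $t\ge0$,
\[
P(\bar\tau-\hat\tau>t)\le10\delta^{-2}\left(e^{-\delta^2k_1/2}+e^{-\delta^2t/2}\right).
\]
\end{theorem}

The first condition says that the top of the list is clean enough for the first stage. The others say that the cumulative error rate is below $\alpha$ up to rank $k_2$ and that the local error rate is above $\alpha$ afterwards. If $\delta$ is fixed and $k_1\to\infty$, however slowly, then exact control costs $O_P(1)$ discoveries.

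\subsection{\label{sec:more}More than two labels and unequal decoy databases}
When each match has $K\ge2$ labels, let $R_k$ count the matches with no negative label, $M_k$ those with an odd number, and $D_k$ those with a positive even number. The reported matches are those counted by $R_k$. Identity \eqref{eq:W} remains true with the product of all $K$ labels.

The target and decoy databases may also differ in size. Suppose that the designated labels in Assumption \ref{a:labels} equal $+1$ with probability $\theta/(1+\theta)$, for a known $\theta>0$. Define
\begin{equation}
\label{eq:general}
\begin{aligned}
\hat\sigma&=\max\{k:\theta(M_k+1)\le\alpha R_k\},\\
\hat\tau&=\min\{k\ge\hat\sigma:\theta(M_k+1)-\theta^2D_k>\alpha R_k\}.
\end{aligned}
\end{equation}

\begin{theorem}
\label{thm:general}
Procedure \eqref{eq:general} satisfies $\fdr(\hat\tau)\le\alpha$ if $\theta=1$ and $K$ is arbitrary, or if $K=2$ and $\theta$ is arbitrary.
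\end{theorem}

For $K\ge3$ the joint mirror procedure counts only matches with exactly one negative label. Uniform improvement over it is claimed only for $K=2$.

\subsection{\label{sec:union}Union null hypotheses}
Suppose that feature $i$ has $p$-values $P_{i1},\ldots,P_{iK}$, and is null if at least one of the $K$ corresponding hypotheses is true. Set $s_{id}=+1$ if $P_{id}<1/2$ and $s_{id}=-1$ otherwise. As in \citet{deng}, call $\min(P_{id},1-P_{id})$ the masked $p$-value.

\begin{corollary}
\label{cor:union}
Suppose that the $P_{id}$ are independent, have nonincreasing densities, and are uniform under their null hypotheses. Rank the features by any function of the full array of masked $p$-values. Then \eqref{eq:proposed} controls the false discovery rate for the union nulls at level $\alpha$.
\end{corollary}

Ranking by the largest masked $p$-value gives the rejection regions $[0,t]^K$, $t<1/2$, that were studied by \citet{liu}. For a single feature, put $F_d=P(P_{id}\le t)$ and $G_d=P(P_{id}\ge1-t)$. Its expected contributions to $M-D$ and to their estimate of the number of false discoveries are, respectively,
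\[
\prod_dF_d-\prod_d(F_d-G_d)
\qquad\text{and}\qquad
\prod_dF_d-\prod_d\left\{F_d-\frac{t(1-F_d)}{1-t}\right\}.
\]
Both are exact for a null feature. A nonincreasing density gives $G_d\le t(1-F_d)/(1-t)\le F_d$, so for a non-null feature the first expression lies between zero and the second. Corollary \ref{cor:union} thus gives a finite-sample guarantee with an estimate that has no more bias than theirs, although it may have more variance.

\section{\label{sec:alt}Alternative procedures}
\subsection{\label{sec:alt_method}Methodology and theoretical properties}
Return to $K=2$ and $\theta=1$. The obvious alternative to \eqref{eq:proposed} is to keep the form of \eqref{eq:standard} and add a correction. In the standard model $ED_k\le EM_k/2$, which suggests limiting the credit for DD matches by using $N_k=\max(M_k-D_k,M_k/2)$. For a nonnegative function $a$, define
\begin{equation}
\label{eq:alt}
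\tau_a=\max\{k:R_k\ge1,\ N_k+a(R_k)\le\alpha R_k\}.
\end{equation}

\begin{theorem}
\label{thm:sqrt}
Under Assumption \ref{a:labels}, if $a(r)=\gamma(\alpha r)^{1/2}$ with $\gamma=(32/\pi)^{1/2}$, then $\fdr(\tau_a)\le\alpha$ for every $n$.
\end{theorem}

\subsection{\label{sec:alt_issues}Issues}
This correction is expensive. At $\alpha=0.05$ it allows no list with fewer than 204 discoveries, and for a list of 2,000 it uses about 32 of the 100 permitted false discoveries. The constant $\gamma$ is not claimed to be optimal, but the order of the correction cannot be improved.

\begin{theorem}
\label{thm:lower}
For every $\alpha\in(0,1)$ there are $c>0$ and $n_0$ with the following property. Let $n\ge n_0$, and consider any procedure, possibly randomized, that always reports at least the TT matches up to rank $\tau_a$, where $a\equiv cn^{1/2}$. Then its false discovery rate is at least $\alpha+cn^{-1/2}$ for some arrangement of correct, half-correct and fully incorrect matches.
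\end{theorem}

Replacing $N_k$ by $M_k-D_k$ or by its positive part only lengthens the list. Theorem \ref{thm:lower} therefore shows that no constant added to the numerator of $(\mathrm{TD}-\mathrm{DD})/\mathrm{TT}$ makes \eqref{eq:standard} valid. The correction $a(r)=cr^{1/2}$ also fails. Because the theorem covers every procedure that retains these discoveries, reporting additional matches does not help.

In the construction, half-correct matches are ranked above fully incorrect ones. The estimate then becomes noisier, per discovery, further down the list, and the last acceptable rank is biased toward favorable noise. The excess is small and requires a long stretch on which the error rate is close to $\alpha$, so Theorem \ref{thm:lower} concerns exact control. A much larger failure of the offset one is given in Example 2.

\section{\label{sec:examples}Examples}
\textit{Example 1.} Let the first $h$ matches be correct, where $h\to\infty$ and $h/n\to0$. Let each later match independently be fully incorrect with probability $4\beta/(1+3\beta)$ and correct otherwise, where $\alpha/(2-\alpha)<\beta<\alpha$. For instance, take $\alpha=0.05$ and $\beta=0.04$. With $p=1/(1+3\beta)$, the later matches are TT, TD and DD with probabilities $p$, $2\beta p$ and $\beta p$. After rank $h$, the processes
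\[
\alpha R_k-M_k,\qquad\alpha(R_k+D_k)-M_k,\qquad Y_k
\]
have drifts $p(\alpha-2\beta)<0$, $p(\alpha+\alpha\beta-2\beta)<0$ and $p(\alpha-\beta)>0$. With this ranking, the joint mirror procedure and the simultaneous knockoff filter therefore make $O_P(h)$ discoveries. Theorem \ref{thm:loss} applies with $k_1=h$, $k_2=n$ and $\delta=p(\alpha-\beta)$, so the proposed procedure makes $\{p+o_P(1)\}n$ discoveries. Its power tends to one while theirs tends to zero.

\textit{Example 2.} The direct analogue of the single-peptide correction is
\[
\tau_+=\max\{k:(M_k-D_k)_++1\le\alpha R_k\}.
\]
It can exceed the nominal level by a factor approaching three.

\begin{proposition}
\label{prop:three}
Let $\lceil1/\alpha\rceil$ correct matches be followed by $L$ fully incorrect matches. Then
\[
\liminf_{L\to\infty}\ \liminf_{\alpha\to0}\ \fdr(\tau_+)/\alpha\ge3.
\]
\end{proposition}

\section{\label{sec:disc}Discussion}
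The inclusion--exclusion estimate gives exact control with an offset of one, provided that the DD credit is used as in \eqref{eq:proposed}. It can be used to extend a conservative list until the first failure. Searching past failures, as \eqref{eq:standard} does, requires a correction of square-root order.

Assumption \ref{a:labels} requires one independent fair label for each false match. This can fail when the same incorrect peptide occurs in many matches, or when matches are aggregated into residue pairs or protein pairs. The results here do not cover that dependence, and the procedure has not been evaluated on experimental data.

For union nulls, the improvement uses assumptions that the earlier finite-sample methods do not all need. The joint mirror procedure allows conservative null $p$-values and interactive rankings, and simultaneous knockoffs place no condition on the non-null signs. It would be useful to know whether the second stage can be combined with a ranking that is updated as labels are revealed.

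\begin{thebibliography}{99}
\bibitem[Barber and Cand\`es(2015)]{barber}
R.~F. Barber and E.~J. Cand\`es. Controlling the false discovery rate via knockoffs. \emph{Annals of Statistics}, 43:2055--2085, 2015.

\bibitem[Barber et~al.(2020)]{bcs}
R.~F. Barber, E.~J. Cand\`es, and R.~J. Samworth. Robust inference with knockoffs. \emph{Annals of Statistics}, 48:1409--1431, 2020.

\bibitem[Benjamini and Hochberg(1995)]{bh}
Y.~Benjamini and Y.~Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{Journal of the Royal Statistical Society B}, 57:289--300, 1995.

\bibitem[Dai et~al.(2022)]{hdmt}
J.~Y. Dai, J.~L. Stanford, and M.~LeBlanc. A multiple-testing procedure for high-dimensional mediation hypotheses. \emph{Journal of the American Statistical Association}, 117:198--213, 2022.

\bibitem[Dai and Zheng(2023)]{dai}
R.~Dai and C.~Zheng. False discovery rate-controlled multiple testing for union null hypotheses: a knockoff-based approach. \emph{Biometrics}, 79, 2023. arXiv:2106.12719.

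\bibitem[Deng et~al.(2024)]{deng}
L.~Deng, K.~He, and X.~Zhang. Joint mirror procedure: controlling false discovery rate for identifying simultaneous signals. \emph{Biometrics}, 80, 2024. arXiv:2304.10866.

\bibitem[Elias and Gygi(2007)]{elias}
J.~E. Elias and S.~P. Gygi. Target-decoy search strategy for increased confidence in large-scale protein identifications by mass spectrometry. \emph{Nature Methods}, 4:207--214, 2007.

\bibitem[Fischer and Rappsilber(2017)]{fischer}
L.~Fischer and J.~Rappsilber. Quirks of error estimation in cross-linking/mass spectrometry. \emph{Analytical Chemistry}, 89:3829--3833, 2017.

\bibitem[Harris(1960)]{harris}
T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proceedings of the Cambridge Philosophical Society}, 56:13--20, 1960.

\bibitem[He et~al.(2015)]{he}
K.~He, Y.~Fu, W.-F. Zeng, et~al. A theoretical foundation of the target-decoy search strategy for false discovery rate control in proteomics. arXiv:1501.00537, 2015.

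\bibitem[Kac(1954)]{kac}
M.~Kac. Toeplitz matrices, translation kernels and a related problem in probability theory. \emph{Duke Mathematical Journal}, 21:501--509, 1954.

\bibitem[Levitsky et~al.(2017)]{levitsky}
L.~I. Levitsky, M.~V. Ivanov, A.~A. Lobas, and M.~V. Gorshkov. Unbiased false discovery rate estimation for shotgun proteomics based on the target-decoy approach. \emph{Journal of Proteome Research}, 16:393--397, 2017.

\bibitem[Liu and Lin(2026)]{liu}
Y.~Liu and X.~Lin. A nearly minimax optimal method for testing a large number of composite null hypotheses. arXiv:2612.05211, 2026.

\bibitem[Walzthoeni et~al.(2012)]{walzthoeni}
T.~Walzthoeni, M.~Claassen, A.~Leitner, et~al. False discovery rate estimation for cross-linked peptides identified by mass spectrometry. \emph{Nature Methods}, 9:901--903, 2012.

\bibitem[Yang et~al.(2012)]{yang}
B.~Yang, Y.-J. Wu, M.~Zhu, et~al. Identification of cross-linked peptides from complex samples. \emph{Nature Methods}, 9:904--906, 2012.

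\bibitem[Zhao and Nguyen(2020)]{zhao}
S.~D. Zhao and Y.~T. Nguyen. Nonparametric false discovery rate control for identifying simultaneous signals. \emph{Electronic Journal of Statistics}, 14:110--142, 2020.
\end{thebibliography}

\appendix

\section{\label{app:main}Proof of Theorems \ref{thm:fdr} and \ref{thm:general}}
It suffices to treat \eqref{eq:general}. Write $\sigma$ and $\tau$ for its thresholds, and condition on all labels except the designated ones.

Call a false match \emph{active} if its other labels are all $+1$, and \emph{passive} otherwise. Each false match has two possible states, according to the parity of its number of negative labels, and the states are independent. An odd match is counted in $M$. An even match is counted in $R$ and $V$ if it is active, and in $D$ if it is passive. Write $M_k=M_k^{\rm a}+M_k^{\rm p}$ for the active and passive parts of $M_k$.

A superscript $(i)$ indicates that a quantity is recomputed with match $i$ set to the even state. In both cases of Theorem \ref{thm:general}, $P(\text{even})=\theta P(\text{odd})$ for an active match and $P(\text{odd})=\theta P(\text{even})$ for a passive match. Hence, for any function $F$ of the states,
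\begin{align}
E\{I(i\text{ even})F\}&=\theta E\{I(i\text{ odd})F^{(i)}\}&&\text{if $i$ is active},\label{eq:swap_a}\\
\theta E\{I(i\text{ even})F\}&=E\{I(i\text{ odd})F^{(i)}\}&&\text{if $i$ is passive}.\label{eq:swap_p}
\end{align}

Call a rank $k\in\{0,\ldots,n\}$
\[
\begin{array}{ll}
\text{\emph{safe}}&\text{if }\theta(M_k+1)\le\alpha R_k,\\
\text{\emph{passable}}&\text{if }\theta(M_k+1)-\theta^2D_k\le\alpha R_k,\\
\text{\emph{nearly safe}}&\text{if }\theta M_k\le\alpha(R_k+1).
\end{array}
\]
A safe rank has the other two properties, and rank $0$ is nearly safe. If $\tau=\sigma$, then $\tau$ is zero or safe. If $\tau>\sigma$, then $\tau-1$ is passable and $M_\tau\le M_{\tau-1}+1$. In either case
\begin{equation}
\label{eq:budget}
\theta M_\tau-\theta^2D_\tau\le\alpha R_\tau.
\end{equation}
For $\theta=1$ this gives $\tau\le\bar\tau$, and $\sigma\le\tau$ holds by definition.

Let $\ell$ be the largest nearly safe rank, and define
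\[
\nu=\tau\vee\ell,\qquad A=\{\ell\le\tau\}.
\]
Four facts describe the effect of switching an odd match $i$ to even.

(a) \emph{The switch gives $\ell^{(i)}\ge\ell$ and $\tau^{(i)}\ge\tau$.} For $k\ge i$ it lowers $M_k$ by one and raises either $R_k$ or $D_k$ by one. Earlier counts are unchanged. It therefore preserves each of the three properties, so $\ell^{(i)}\ge\ell$ and $\sigma^{(i)}\ge\sigma$. Every rank $k$ with $\sigma^{(i)}\le k<\tau$ remains passable, so $\tau^{(i)}\ge\tau$.

(b) \emph{If $i>\nu$, then $\tau^{(i)}=\tau<i$.} A rank $k\ge i$ that is safe either before or after the switch is nearly safe before it. There is no such rank, because $i>\ell$. Thus $\sigma^{(i)}=\sigma$. Since $\tau<i\le n$, the rank $\tau$ is the first non-passable rank from $\sigma$, and the switch does not affect ranks up to $\tau$.

(c) \emph{If $i$ is active and $i\le\nu$, then $(R_\tau)^{(i)}\ge R_\nu+1$.} It is enough to show that $\tau^{(i)}\ge\nu$, since the switch raises the count $R$ at rank $\nu$ by one. If $\nu=\tau$, use (a). If $\nu=\ell$, the switch makes $\ell$ safe, so $\tau^{(i)}\ge\sigma^{(i)}\ge\ell$.

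(d) \emph{If $A$ holds after the switch, then $(R_\tau)^{(i)}\ge R_\nu$.} Indeed, $\tau^{(i)}\ge\ell^{(i)}\ge\ell$ and $\tau^{(i)}\ge\tau$ by (a).

Apply \eqref{eq:swap_a} with $F=I(i\le\tau)/(R_\tau\vee1)$ and sum over active $i$. By (b), only terms with $i\le\nu$ remain, and (c) bounds each of them. Therefore
\begin{equation}
\label{eq:sum_a}
\fdr(\tau)\le\theta E\left(\frac{M_\nu^{\rm a}}{R_\nu+1}\right).
\end{equation}
Apply \eqref{eq:swap_p} with $F=I(A)I(i\le\tau)/(R_\tau+1)$ and sum over passive $i$. By (b) and (d),
\begin{equation}
\label{eq:sum_p}
\theta E\left\{\frac{I(A)D_\tau}{R_\tau+1}\right\}\le E\left(\frac{M_\nu^{\rm p}}{R_\nu+1}\right).
\end{equation}
Multiply \eqref{eq:sum_p} by $\theta$ and add it to \eqref{eq:sum_a}. Since $\nu=\tau$ on $A$,
\[
\fdr(\tau)\le E\left\{\frac{\theta M_\nu-\theta^2I(A)D_\nu}{R_\nu+1}\right\}.
\]
On $A$ the ratio is at most $\alpha$ by \eqref{eq:budget}. Off $A$ it is at most $\alpha$ because $\nu=\ell$ is nearly safe. Averaging over the conditioned labels completes the proof.

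\section{Proof of Theorem \ref{thm:loss}}
If $Z$ is a sum of $j$ independent variables in $[-1,1]$ and $EZ\ge\delta j$, then
\begin{equation}
\label{eq:hoeffding}
P(Z\le1)\le e^{\delta-\delta^2j/2}.
\end{equation}
This follows from Hoeffding's inequality when $\delta j\ge1$, and the bound exceeds one otherwise. Since $1-e^{-\delta^2/2}\ge3\delta^2/8$, the sum of these bounds over $j\ge j_0$ is at most $(8e/3)\delta^{-2}e^{-\delta^2j_0/2}$.

Consider the event that $\alpha R_{k_1}-M_{k_1}\ge1$ and $Y_k\ge1$ for all $k_1\le k\le k_2$. By \eqref{eq:hoeffding}, it fails with probability at most
\[
(e+8e/3)\delta^{-2}e^{-\delta^2k_1/2}\le10\delta^{-2}e^{-\delta^2k_1/2}.
\]
Let $\zeta=\min\{k\ge k_2:Y_k<1\}$, with $\min\emptyset=n$. On this event $\hat\sigma\ge k_1$ and every rank $k$ with $k_1\le k<\zeta$ is passable, so $\hat\tau\ge\zeta$.

If $\bar\tau>\zeta+t$, then $Y_\zeta<1$ and $Y_{\zeta+j}\ge0$ for some $j>t$, so $Y_\zeta-Y_{\zeta+j}<1$. The variable $\zeta$ is a stopping time and is at least $k_2$. Given $\zeta$, the later increments of $Y$ are therefore independent with means at most $-\delta$. Summing \eqref{eq:hoeffding} over $j>t$ gives $P(\bar\tau>\zeta+t)\le10\delta^{-2}e^{-\delta^2t/2}$, as required.

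\section{Proof of Corollary \ref{cor:union}}
Given the masked $p$-values, the ranking is fixed and the labels are independent. The probability $q_{id}=P(s_{id}=+1)$ is at least $1/2$, with equality under the null. Generate each label by forcing it to be $+1$ with probability $2q_{id}-1$, and otherwise tossing a fair coin. Condition also on which labels are forced, and call a feature false if it has an unforced label. Assumption \ref{a:labels} then holds. Every null feature is false in this sense, so the result follows from Theorem \ref{thm:general}.

\section{Proof of Theorem \ref{thm:sqrt}}
Condition as in Appendix \ref{app:main}. For each false match put $\epsilon_i=s_{i1}s_{i2}$, so that the $\epsilon_i$ are independent fair signs. Write $\tau=\tau_a$.

A rank that satisfies the constraints in \eqref{eq:alt} has $\alpha R_k\ge\gamma^2$, and $x-\gamma x^{1/2}$ is nonnegative and increasing for $x\ge\gamma^2$. Changing an $\epsilon_i$ from $-1$ to $+1$ cannot raise $N_k$ or lower $R_k$, so it preserves these constraints. Hence
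\[
\tilde R=R_\tau\vee\rho,\qquad\rho=\lceil\gamma^2/\alpha\rceil,
\]
is nondecreasing in every $\epsilon_i$. Whether or not $\tau=0$, the false discovery proportion equals $V_\tau/\tilde R$, and $N_\tau\le\alpha\tilde R-\gamma(\alpha\tilde R)^{1/2}$. By \eqref{eq:W},
\begin{equation}
\label{eq:excess}
\fdr(\tau)\le\alpha+E(W_\tau/\tilde R)-\gamma\alpha^{1/2}E(\tilde R^{-1/2}).
\end{equation}
Also $M_\tau\le2N_\tau\le2\alpha\tilde R-1$.

For an integer $m\ge0$, let $U_m=\max\{W_k:M_k\le m\}$. It is nondecreasing in every $\epsilon_i$. It is bounded by the maximum of a simple random walk before its $(m+1)$th downward step. That maximum has the form $G_0+\max_{0\le l\le m}T_l$, where $T_l=\sum_{j=1}^l(G_j-1)$ and the $G_j$ are independent with $P(G_j=x)=2^{-x-1}$, $x\ge0$.

For a random walk with independent, identically distributed, integrable steps, $E\max_{0\le l\le m}T_l=\sum_{l=1}^mE(T_l)_+/l$ \citep{kac}. The mass function $f(x)=\binom{x+l-1}{x}2^{-x-l}$ of $T_l+l$ satisfies
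\[
(x-l)f(x)=2xf(x)-2(x+1)f(x+1).
\]
Summing over $x\ge l$ gives $E(T_l)_+=lb_l$, where $b_l=\binom{2l}{l}4^{-l}$. Since $b_l=2(l+1)b_{l+1}-2lb_l$, and $b_l\le(\pi l)^{-1/2}$ for $l\ge1$,
\begin{equation}
\label{eq:max}
EU_m\le\sum_{l=0}^mb_l=2(m+1)b_{m+1}\le2\{(m+1)/\pi\}^{1/2}.
\end{equation}

For $j\ge\rho$, put $m(j)=\lfloor2\alpha j\rfloor-1$. On $\{\tilde R\le j\}$ the bound on $M_\tau$ gives $W_\tau\le U_{m(j)}$. A nondecreasing and a nonincreasing function of independent signs have nonpositive covariance \citep{harris}. Together with \eqref{eq:max}, this gives
\[
E\{W_\tau I(\tilde R\le j)\}\le EU_{m(j)}\,P(\tilde R\le j)\le\frac\gamma2(\alpha j)^{1/2}P(\tilde R\le j).
\]
Now use $1/\tilde R=\sum_{j\ge\rho}I(\tilde R\le j)/\{j(j+1)\}$ and $j^{-1/2}(j+1)^{-1}\le2\{j^{-1/2}-(j+1)^{-1/2}\}$ to obtain
\[
E(W_\tau/\tilde R)\le\frac{\gamma\alpha^{1/2}}2E\sum_{j\ge\tilde R}\frac1{j^{1/2}(j+1)}\le\gamma\alpha^{1/2}E(\tilde R^{-1/2}).
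\]
Substitution in \eqref{eq:excess} proves the theorem.

\section{Proof of Theorem \ref{thm:lower}}
The arrangement will be chosen at random. A lower bound on the average false discovery rate then holds for at least one fixed arrangement. Let $y>0$ be a constant to be chosen later, and put
\[
m=\lfloor n/4\rfloor,\qquad h=\lceil(1+y)m^{1/2}/\alpha\rceil,\qquad k_*=h+2m.
\]
Use four consecutive blocks of independent matches.
\begin{enumerate}
\item[0.] The first $h$ matches are correct.
\item[1.] Each of the next $m$ is half-correct with probability $2\alpha/(1+\alpha)$, and otherwise correct.
\item[2.] Each of the next $m$ is fully incorrect with probability $4\alpha/(1+3\alpha)$, and otherwise correct.
\item[3.] The remaining matches, of which there are at least $m$ for large $n$, are half-correct.
\end{enumerate}
In block 1, TT and TD have probabilities $p_1=1/(1+\alpha)$ and $\alpha p_1$. In block 2, TT, TD and DD have probabilities $p_2=1/(1+3\alpha)$, $2\alpha p_2$ and $\alpha p_2$. The increments of $Y_k=\alpha R_k-M_k+D_k$ have mean zero in these two blocks, and variances $\alpha(1+\alpha)p_1$ and $\alpha(3+\alpha)p_2$.

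\textit{Reduction to one threshold.} Given all labels, a TT match is false with probability $0$, $\alpha$, $\alpha$ or $1$ according to its block, and any other match is certainly false. Let $Q(k)$ be the average of these probabilities over the TT matches up to rank $k$, with $Q(0)=0$. The probabilities are nondecreasing along the TT matches. Thus $Q$ is nondecreasing, and any reported set that contains the TT matches up to rank $k$ has conditional expected false discovery proportion at least $Q(k)$.

Call $k$ \emph{eligible} if $Y_k\ge ym^{1/2}$. The rank $h$ is eligible. Let $\tau'$ be the last eligible rank, and $\xi$ the last eligible rank not exceeding $k_*$.

The process $M_k-2D_k$ is nondecreasing outside block 2, grows by $\alpha p_1m$ on average in block 1, and has bounded centered increments in block 2. By Hoeffding's inequality and a union bound, it is nonnegative throughout with probability $1-o(m^{-1/2})$. On that event $N_k=M_k-D_k$ for all $k$, so $\tau'=\tau_a$ for $a\equiv ym^{1/2}$. Any procedure that retains this list therefore has average false discovery rate at least $EQ(\tau')-o(m^{-1/2})$.

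Let $G$ be the number of TT matches in block 3 up to rank $\tau'$. Then
\begin{equation}
\label{eq:gainloss}
Q(\tau')-\alpha=\frac{(1-\alpha)G-\alpha h}{R_{\tau'}}\ge\frac{(1-\alpha)G}{R_{k_*}+G}-\frac{\alpha h}{R_\xi}.
\end{equation}

\textit{The limit process.} For $0\le t\le2$, define
\[
u(t)=p_1(t\wedge1)+p_2(t-1)_+,\qquad
v(t)=\alpha(1+\alpha)p_1(t\wedge1)+\alpha(3+\alpha)p_2(t-1)_+.
\]
By Donsker's theorem, $X_m(t)=m^{-1/2}(Y_{h+\lfloor mt\rfloor}-\alpha h)$ converges weakly to $X(t)=B(v(t))$, where $B$ is standard Brownian motion. Also $R_{h+\lfloor mt\rfloor}/m\to u(t)$ uniformly in probability. Put
\[
\Theta=\sup\{t\le2:X(t)\ge-1\}.
\]
Then $\Theta>0$, and the law of $(\Theta,X)$ does not depend on $y$.

\textit{The negative term in \eqref{eq:gainloss}.} For $0<t\le2$, the event $\xi\ge h+\lfloor mt\rfloor$ is the event that $\sup_{t\le s\le2}X_m(s)\ge y-\alpha hm^{-1/2}$. The right side tends to $-1$, and the limiting supremum has no atoms. Hence $(\xi-h)/m$ converges in distribution to $\Theta$, and $m/R_\xi$ converges in distribution to $1/u(\Theta)$.

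For uniform integrability, let $x\ge5$. If $x>m/h$, then $m/R_\xi<x$ because $R_\xi\ge h$. Otherwise set $j=\lceil4m/x\rceil$, so that $x\le h\le j\le5m/x\le m$. By Hoeffding's inequality, rank $h+j$ is ineligible with probability at most $e^{-m/(2j)}$. Since $p_1>1/2$, also $P(R_{h+j}<j/4)\le e^{-j/8}$. Therefore $P(m/R_\xi>x)\le2e^{-x/10}$. It follows that $E\{1/u(\Theta)\}<\infty$ and
\begin{equation}
\label{eq:loss}
m^{1/2}E(\alpha h/R_\xi)\to(1+y)E\{1/u(\Theta)\}.
\end{equation}

\textit{The positive term in \eqref{eq:gainloss}.} Fix $z>0$, $x>zu(2)$ and $\eta>0$, and let $j=\lfloor2xm^{1/2}/(1-\alpha)\rfloor$. Over the first $j$ matches of block 3, $Y$ changes by $-xm^{1/2}+o_P(m^{1/2})$, and the number of TT matches is $xm^{1/2}/(1-\alpha)+o_P(m^{1/2})$. If $X_m(2)+1\ge x+\eta$, then rank $k_*+j$ is eligible outside an event of vanishing probability. In that case $G$ is at least this number of TT matches. Letting $x\downarrow zu(2)$ and $\eta\downarrow0$ gives
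\[
\liminf_{m\to\infty}P\left\{m^{1/2}\frac{(1-\alpha)G}{R_{k_*}+G}>z\right\}\ge P\left\{\frac{X(2)+1}{u(2)}>z\right\}.
\]
Integrate over $z$ and apply Fatou's lemma. Since $X(\Theta)=-1$ when $\Theta<2$,
\begin{equation}
\label{eq:gain}
\liminf_{m\to\infty}m^{1/2}E\left\{\frac{(1-\alpha)G}{R_{k_*}+G}\right\}\ge\frac{E\{X(2)+1\}_+}{u(2)}=E\left\{\frac{X(\Theta)+1}{u(\Theta)}\right\}.
\end{equation}
Combining \eqref{eq:gainloss}, \eqref{eq:loss} and \eqref{eq:gain} yields
\begin{equation}
\label{eq:limit}
\liminf_{m\to\infty}m^{1/2}\{EQ(\tau')-\alpha\}\ge\Delta-yE\{1/u(\Theta)\},\qquad\Delta=E\{X(\Theta)/u(\Theta)\}.
\end{equation}

\textit{Positivity of $\Delta$.} The process $B(s)/s$ is a reverse martingale, and $S=v(\Theta)$ is a reverse stopping time. Optional stopping at $S\vee\eta$, for $0<\eta<v(2)$, gives
\[
E\{I(S\ge\eta)B(S)/S\}+E\{I(S<\eta)B(\eta)/\eta\}=0.
\]
The event $S<\eta$ implies $B(\eta)<-1$, so the second term vanishes as $\eta\downarrow0$. Also $|B(S)/S|\le1/S+|B(v(2))|/v(2)$, which is integrable because $v/u$ is bounded away from zero. Thus $E\{X(\Theta)/v(\Theta)\}=0$.

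The ratio $w=v/u$ is constant on $(0,1]$ and strictly increasing on $[1,2]$. Consequently
\[
\Delta=E\left[\{w(\Theta)-w(2)\}\frac{X(\Theta)}{v(\Theta)}\right]
=E\left\{I(\Theta<2)\frac{w(2)-w(\Theta)}{v(\Theta)}\right\}>0,
\]
since $P(\Theta<2)=P\{X(2)<-1\}>0$.

Choose $y=\Delta/[2E\{1/u(\Theta)\}]$ and $c=\min(y,\Delta)/3$. For large $n$, $cn^{1/2}\le ym^{1/2}$, so a procedure as in the theorem retains the list with offset $ym^{1/2}$. By \eqref{eq:limit}, its average false discovery rate is at least $\alpha+\Delta/(3m^{1/2})\ge\alpha+cn^{-1/2}$ for all $n$ beyond a value that depends only on $\alpha$.

\section{Proof of Proposition \ref{prop:three}}
Consider an infinite sequence of fully incorrect matches, and let $Z_j$ be the value of $M-D$ after $j$ of them. This walk moves up with probability $1/2$ and down with probability $1/4$. Let $G_L$ count the TT matches in this sequence up to the last $j\le L$ with $Z_j\le0$. The corresponding rank satisfies the constraint defining $\tau_+$, because $R\ge\lceil1/\alpha\rceil$ there. Hence
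\[
\fdr(\tau_+)\ge\frac{EG_L}{\lceil1/\alpha\rceil+L},
\qquad\text{so}\qquad
\liminf_{\alpha\to0}\fdr(\tau_+)/\alpha\ge EG_L.
\]
From $z$, the walk is at or eventually reaches $(-\infty,0]$ with probability $\min(1,2^{-z})$. Its expected number of visits to $z$, starting from zero, is $4\min(1,2^z)$. A TT match has probability $1/4$ and leaves the walk unchanged. By monotone convergence,
\[
\lim_{L\to\infty}EG_L=\frac14\sum_{j\ge0}E\min(1,2^{-Z_j})=\sum_{z\in\mathbb Z}2^{-|z|}=3.
\]

\end{document}
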